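# Non-minimal solutions to the Dirichlet problem for Yang–Mills connections in 4 dimensions, for arbitrary coupling and Chern number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $SU(2)$ Yang–Mills connections on the 4-ball. Isobe and Marini found multiple solutions of relative Chern number $\pm1$ for small coupling, and conjectured that multiple solutions exist in every component. We give a multiplicity criterion valid for every Chern number and every coupling. It implies that a generic smooth boundary value, of any size, admits infinitely many non-minimizing solutions. Each fixed component contains at least three of them for an open set of boundary values that is dense in $W^{1,q}$. In the small coupling limit we prove the conjecture.

## 1. Introduction and statement of the main results

The Yang–Mills functional is conformally invariant in four dimensions, so min-max sequences can lose energy by concentration. For the Dirichlet problem on the unit ball $B\subset\mathbb R^4$, Marini [Ma] found an absolute minimizer. The connections with a given boundary value fall into components $\mathcal A_k$, $k\in\mathbb Z$, and Isobe and Marini [IM] studied which components contain minimizers. Flat boundary values admit only flat solutions [I].

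In [IM1, IM2], Isobe and Marini obtained multiple solutions in $\mathcal A_{\pm1}$ for small coupling constant, by a finite dimensional reduction. They conjectured [IM2, Conjecture 8.1] that for small coupling and a rather general family of boundary values, every $\mathcal A_k$ contains several solutions. More recent work on bubbling, such as [MR, WY], concerns the energy of gluing and obstructions to it. We know of no earlier multiplicity theorem within the other components, or within one component without a smallness assumption.

We identify $\mathbb R^4$ with $\mathbb H$ and $SU(2)$ with the unit quaternions. Then $\mathfrak{su}(2)=\mathrm{Im}\,\mathbb H$ has basis $e_1,e_2,e_3$, and we give it the inner product $2\,\mathrm{Re}(X\bar Y)$. We put $E(A)=\int_B|F_A|^2$, so that the basic instanton has energy $8\pi^2$.

Let $\mathcal X$ be the space of smooth $\mathfrak{su}(2)$-valued 1-forms on $S^3=\partial B$, and let $\iota:S^3\to\bar B$ be the inclusion. Fix any $q\in(4,\infty)$. We use both the $C^\infty$ and the $W^{1,q}$ topology on $\mathcal X$.

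A configuration with boundary value $A_0\in\mathcal X$ is a pair $(A,g)$, where $A$ is a smooth connection on $\bar B$, $g:S^3\to SU(2)$ is smooth, and $\iota^*A=g^*A_0:=g^{-1}dg+g^{-1}A_0g$. It is a *solution* if $d_A^*F_A=0$. Solutions are counted modulo $\mathcal G=C^\infty(\bar B,SU(2))$, acting by $(A,g)\mapsto(u^*A,\,gu|_{S^3})$. We often omit $g$.

The components $\mathcal A_k(A_0)$ are distinguished by the degree of $g$. We label them so that
$$\|F_A^+\|_2^2-\|F_A^-\|_2^2=8\pi^2k+\mathrm{cs}(A_0),\tag{1.1}$$
where cs is the Chern–Simons functional. Let $m_k$ be the infimum of $E$ on $\mathcal A_k(A_0)$. The problem with coupling constant $\epsilon$ is the same problem with boundary value $\epsilon A_0$ [IM1, §2.2]. The reflection $x\mapsto\bar x$ exchanges $k$ with $-k$ and $F^+$ with $F^-$, so every statement below has a mirror image.

Write the anti-self-dual form $d\bar x\wedge dx$ as $\Sigma=\sum_a e_a\Sigma_a$. An anti-self-dual $\mathfrak{su}(2)$-valued form $\phi$ defines at each point $p$ a trace-free quadratic form on $\mathbb H$:
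$$\Phi^\phi_p(w)=\langle\phi(p),\,w\Sigma\bar w\rangle .$$
Let $\nu(\phi)$ be the largest $\ell\le4$ for which there is a continuous map $(p,w):S^{\ell-1}\to B\times SU(2)$ with $p$ even, $w$ odd and $\Phi_p^\phi(w)>0$. This number is gauge invariant. It is at least the number of positive eigenvalues of any one $\Phi_p^\phi$.

We say that $\mathcal A_k(A_0)$ has property $(M_\ell)$ if it contains either a minimizer and at least $\ell-1$ non-minimizing solutions, or infinitely many minimizers.

**Theorem 1.** *Let $A_0\in\mathcal X$ and $k\in\mathbb Z$ satisfy $m_{k-1}\le m_{k+1}$. If $\mathcal A_{k-1}(A_0)$ contains a minimizer $A$ with $\nu(F_A^-)\ge\ell\ge1$, then $\mathcal A_k(A_0)$ has property $(M_\ell)$.*

The next theorem has no smallness assumption and no alternative.

**Theorem 2.** *There are $W^{1,q}$-open sets $\mathcal U_k\subset\mathcal X$, $k\in\mathbb Z$, such that for $A_0\in\mathcal U_k$ the component $\mathcal A_k(A_0)$ contains a minimizer and at least three non-minimizing solutions. Moreover:*

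1. *Every $\mathcal U_k$ is $W^{1,q}$-dense.*
2. *The boundary values lying in $\mathcal U_k$ for infinitely many $k>0$ and infinitely many $k<0$ form a residual set in the $C^\infty$ topology.*

For the small coupling limit, let $\omega$ be the unique closed and coclosed 2-form on $B$ with $\iota^*\omega=dA_0$. Call a form *rational* if it equals $P/Q$, where $P$ has polynomial coefficients and $Q$ is a polynomial with no zeros in $B$. Consider the hypothesis

**(H)** *$\det\Phi_p^{\omega^--\varrho}$ does not vanish identically in $p$, for any rational anti-self-dual form $\varrho$.*

**Theorem 3.**

1. *If $\nu(\omega^-)\ge\ell\ge1$, then $\mathcal A_1(\epsilon A_0)$ has property $(M_\ell)$ for all small $\epsilon>0$.*
2. *Hypothesis (H) holds on a $C^\infty$-residual subset of $\mathcal X$. Under (H), for every $k\ge2$, $\mathcal A_k(\epsilon A_0)$ has property $(M_2)$ for all small $\epsilon>0$.*
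3. *For every $K$ there is a $W^{1,q}$-open and dense set $\mathcal V_K\subset\mathcal X$ such that, if $A_0\in\mathcal V_K$ and $|k|\le K$, then $\mathcal A_k(\epsilon A_0)$ has property $(M_4)$ for all small $\epsilon>0$.*

Intersecting $\mathcal V_1$ with the residual sets given by (2) and its mirror image proves the conjecture.

**Corollary.** *There is a set of boundary values, non-meagre in $C^\infty$ and dense in $W^{1,q}$, for each of which and for every $k\in\mathbb Z$, $\mathcal A_k(\epsilon A_0)$ contains at least two solutions for all small $\epsilon>0$.*

**Remark 1.1.** Theorem 3(1) contains the multiplicity theorem [IM1, Theorem 3]; see Remark 5.1. We do not locate concentration points, so Theorems 1 and 2 of [IM1] are not reproved. We do not claim $C^\infty$-density in Theorem 2(1) or Theorem 3(3).

**Remark 1.2.** For irreducible $A_0$, the map $g$ is determined by $A$ up to sign, so distinct solutions are inequivalent as connections. Irreducibility is an open and dense condition. It holds for $\epsilon A_0$ with $\epsilon$ small unless $dA_0$ takes its values in a line.

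We use min-max theory below the first level at which compactness can fail. Lowering the energy by inserting a suitably oriented instanton, and doing so along a loop, is an idea of Taubes [T]. Its use for Dirichlet problems follows [BC, K, IM]. The topological class is that of [AJ]. To verify the hypothesis of Theorem 1 we use oscillating boundary values and a maximum principle for the second eigenvalue of $\Phi^{F^-}$. The latter is in the spirit of the refined Kato inequality in [GKS] and of the work of Wu and LeBrun on $\det W^+$ (see [L]).

Section 2 contains preliminaries. Theorems 1, 2 and 3 are proved in §3, §4 and §5.

## 2. Preliminaries

### 2.1 Known results

We use elliptic theory for the Hodge Laplacian [S], and the following results.

**(R1)** [U, We] For $t>2$, a sequence of $W^{1,t}$ connections on $\bar B$ with curvature bounded in $L^t$ has a subsequence converging weakly in $W^{1,t}$ modulo gauge. The local version holds on $\mathbb R^4$. A Yang–Mills connection is analytic in Coulomb gauge, and satisfies interior estimates wherever its energy is small. If it has finite energy on $\mathbb R^4$, it extends to $S^4$.

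**(R2)** [GKS, Corollary 1.2] A non-flat $SU(2)$ Yang–Mills connection of charge $0$ on $S^4$ has energy at least $16\pi^2$.

**(R3)** [DW, Theorem 1.1] On an $SU(2)$ bundle of charge $j$ over $S^4$, the Yang–Mills flow from a smooth connection of energy less than $8\pi^2(|j|+2)$ converges smoothly to an instanton.

**(R4)** [ADHM] An instanton $I$ of charge $j$ on $S^4$ is induced by a projection whose entries are rational functions of degree bounded in terms of $j$. Hence $|F_I|^2$ is also such a function.

**(R5)** [D] A self-dual $SU(2)$ connection on an open subset of $S^4$ is, on each compact subset, a $C^\infty$ limit modulo gauge of self-dual connections on $S^4$. We use this only for Theorem 2(2).

### 2.2 Gauges and regularity

**Lemma 2.1.** *Let $(A_n,g_n)\in\mathcal A_k(A_{0,n})$, with $A_{0,n}$ bounded in $W^{1,q}$ and $F_{A_n}$ bounded in $L^q$. Let $g$ be a smooth map of the same degree as the $g_n$. For a subsequence and in suitable gauges, $g_n=g$ and $A_n$ is bounded in $W^{1,q}$. The same holds with $4$ in place of $q$.*

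*Proof.* By (R1) we may assume $A_n$ bounded. The equation $dg_n=g_n\iota^*A_n-A_{0,n}g_n$ bounds $g_n$ in $W^{2-1/q,q}$. So a subsequence of the null-homotopic maps $g_n^{-1}g$ converges uniformly, and therefore has extensions to $B$ bounded in $W^{2,q}$. Apply these extensions. Finally, approximate the resulting gauge transformations by smooth ones with the same boundary values. ∎

The second part of the next lemma is due to Marini [Ma].

**Lemma 2.2.** *(a) If $A$ and $A'$ are sufficiently $L^q$-close to a given $L^q$ connection, there is $u$ close to $1$ in $W^{1,q}$, with $u|_{S^3}=1$ and $d_{A'}^*(u^*A-A')=0$.*

*(b) A weak $W^{1,4}$ solution with smooth $\iota^*A$ becomes smooth after a $W^{2,4}$ gauge transformation equal to $1$ on $S^3$.*

*Proof.* The covariant Laplacian $W_0^{1,q}\to W^{-1,q}$ is invertible, so (a) follows from the implicit function theorem. By elliptic regularity, $u$ has one more derivative than $A$ and $A'$.

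For (b), apply (a) with $A'$ smooth, close to $A$, and $\iota^*A'=\iota^*A$. Then $u^*A-A'$ solves a subcritical system for the Hodge Laplacian with relative boundary conditions, so it is smooth. ∎

**Lemma 2.3.** *Let $\nabla$ be an analytic connection on a vector bundle over a ball, and $h$ an analytic 1-form with values in it. A solution of $\nabla\xi=h$ on a connected open subset extends to the ball. In particular, a gauge equivalence between two Yang–Mills connections on such a subset extends to the ball.*

*Proof.* Integrate the equation along the segments issuing from a point of the subset. The result is analytic and solves the equation near that point, hence everywhere. A gauge equivalence is a parallel section of a bundle of homomorphisms. ∎

### 2.3 Min-max values

Give $\mathcal A_k$ the $C^\infty$ topology. Each component of $C^\infty(S^3,SU(2))$ has fundamental group $\pi_4(S^3)=\mathbb Z_2$. Call an open set in $\mathcal A_k$ *even* if, for every loop in it, the corresponding loop of maps $g$ is contractible. Let $\gamma(U)$ be the least number of even sets covering an open set $U$.

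The function $\gamma$ is subadditive. If there is a continuous map $U\to U'$ preserving $g$, then $\gamma(U)\le\gamma(U')$. Define
$$c_\ell(k)=\inf\{c:\gamma(\{E<c\})\ge\ell\},\qquad T_k=\min(m_{k-1},m_{k+1})+8\pi^2 .$$
Thus $m_k=c_1(k)\le c_2(k)\le\cdots$. Let $e_k^\pm$ be the infimum of $\|F^\pm\|_2^2$ on $\mathcal A_k$. By (1.1), $m_k=2e_k^\mp\pm(8\pi^2k+\mathrm{cs})$. Hence
$$m_k<T_k\iff e_k^-<e_{k-1}^-\ \text{ and }\ e_k^+<e_{k+1}^+ .\tag{2.1}$$

On the collar $\frac12\le|x|\le1$, radial parallel transport gives a gauge in which $A$ has no radial component and $\iota^*A=A_0$. There $\partial_rA$ is a component of $F_A$, so $\|A\|_{L^2}\le C(1+\|F_A\|_2)$ on the collar.

For a form $b$ on $S^3$, let $\mathcal E_Ab$ be its radially constant extension in this gauge, multiplied by a fixed cut-off function. Then
$$\|\mathcal E_Ab\|_\infty+\|\nabla_A\mathcal E_Ab\|_2\le C(1+\|F_A\|_2)\,\|b\|_{W^{1,q}} .\tag{2.2}$$
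The map $(A,g)\mapsto(A+\mathcal E_Ab,g)$ sends $\mathcal A_k(A_0)$ continuously to $\mathcal A_k(A_0+b)$. It follows that $m_k$, $e_k^\pm$, $T_k$ and $c_\ell(k)$ depend continuously on $A_0$ in the $W^{1,q}$ topology.

**Lemma 2.4.** *Given $(A_*,g_*)$, let $N_\delta$ be the set of gauge transforms of pairs $(A,g_*)$ with $\|A-A_*\|_4<\delta$. For small $\delta$, the set $N_\delta$ is even, and the sets belonging to two inequivalent configurations are disjoint.*

*Proof.* The set is open, because maps near $g_*$ can be moved to $g_*$ by gauge transformations near $1$.

Suppose $u|_{S^3}=1$, and both $A$ and $u^*A$ are within $\delta$ of $A_*$ in $L^4$. Then $\|\nabla_{A_*}(u-1)\|_4\le C\delta$. The Kato and Poincaré inequalities give $\|du\|_4\le C\delta$. Extend $u$ by $1$ to $\mathbb R^4$. By the Poincaré inequality, its mollifications at all scales stay within $C\delta$ of $SU(2)$. At large scales they tend uniformly to $1$. So $u$ is null-homotopic relative to $S^3$.

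Given a loop $(A_t,g_t)$ in $N_\delta$, choose a piecewise continuous loop $u_t\in\mathcal G$ with $g_tu_t|_{S^3}=g_*$ and $\|u_t^*A_t-A_*\|_4<\delta$. We have just shown that the jumps can be filled without changing boundary values. Since $\mathcal G\simeq SU(2)$ is simply connected, the loop $g_t$ is contractible.

If the sets of two configurations met for every $\delta$, the gauge transformations involved would be bounded in $W^{1,4}$. A weak limit would identify the two configurations. ∎

## 3. Min-max theory below the bubbling level

### 3.1 Gluing

The following estimate is a version of those in [T, IM, MR].

**Lemma 3.1.** *Let $(A,g)\in\mathcal A_{k-1}$, with $M=\|A\|_{C^2}\le M_0$, and let $0<2\lambda\le\delta<1$. For $|p|<1-\delta$ and $w\in SU(2)$ there is $(A',g')\in\mathcal A_k$, depending continuously on $(p,\pm w)$, such that*
$$\|F_{A'}^-\|_2^2\le\|F_A^-\|_2^2-\pi^2\lambda^2\Phi_p^{F_A^-}(w)+C(M_0)\,(M\lambda^2\delta+\lambda^4\delta^{-4}).\tag{3.1}$$
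*A path from $(p,w)$ to $(p,-w)$ gives a non-contractible loop of maps $g'$.*

*Proof.* Put $y=x-p$, $r=|y|$ and $\vartheta=\mathrm{Im}(\bar y\,dy)$. After the gauge transformation $u_p=\exp(-A_\mu(p)y^\mu)$, we have $|A|\le CMr$. Let $\chi$ be a cut-off function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. On $B\setminus\{p\}$ set
$$A'=(1-\chi(r/\lambda))A+\chi(r/\delta)\frac{\lambda^2}{r^2(\lambda^2+r^2)}\,w\vartheta\bar w .$$
Near $p$ this is the basic instanton in singular gauge. The gauge transformation $v=w(\bar y/r)\bar w$ makes it smooth on $\bar B$, with $g'=g\,(u_pv)|_{S^3}$. It lies in $\mathcal A_k$, because it has gained one instanton.

The anti-self-dual curvature of $f(r)\vartheta$ is $(f+\frac r4f'-\frac{r^2}2f^2)\Sigma$. Hence, on $r\le\delta$,
$$F_{A'}^--F_A^-=\Big(\frac{\lambda^2}{4r^3}\,\partial_r[\chi(r/\delta)]+O(\lambda^4\delta^{-6})\Big)w\Sigma\bar w+O\Big(\frac{M\lambda^2}{\lambda^2+r^2}\Big).$$
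The coefficient in parentheses has integral $-\frac{\pi^2}2\lambda^2+O(\lambda^4\delta^{-2})$, and its squared $L^2$ norm is $O(\lambda^4\delta^{-4})$. The last term has $L^1$ norm $O(M\lambda^2\delta^2)$ and squared $L^2$ norm $O(M^2\lambda^2\delta^2)$. Since $|F_A(x)-F_A(p)|\le CMr$, expanding the square gives (3.1).

Moving $p$ to $0$ and contracting $u_p$ turns the loop $g'$ into $x\mapsto g(x)\,w_t\bar x\bar w_t$. Up to fixed homeomorphisms, this is the image of the generator under the $J$-homomorphism $\pi_1(SO(3))\to\pi_4(S^3)$. That homomorphism is an isomorphism. ∎

Letting $\lambda\to0$ gives $e_k^-\le e_{k-1}^-$. Together with the mirror image, this yields
$$|m_k-m_{k-1}|\le8\pi^2.\tag{3.2}$$

**Proposition 3.1.** *If $\mathcal A_{k-1}$ contains a minimizer $A$ with $\nu(F_A^-)\ge\ell\ge1$, then $c_\ell(k)<m_{k-1}+8\pi^2$.*

*Proof.* Apply Lemma 3.1 along the map in the definition of $\nu$, choosing first $\delta$ and then $\lambda$ small. By (1.1), we obtain a map from $\mathbb{RP}^{\ell-1}$ into $\{E<c\}$ for some $c<m_{k-1}+8\pi^2$.

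The generator of $H^1(\mathbb{RP}^{\ell-1};\mathbb Z_2)$ vanishes on the preimage of any even set. Its $(\ell-1)$-st power is nonzero, so a cover by even sets has at least $\ell$ members. ∎

### 3.2 Compactness

Let $H$ be the space of $W^{1,2}$ one-forms $a$ with $\iota^*a=0$. Put $\|a\|_A^2=\|\nabla_Aa\|_2^2+\|a\|_2^2$, and let $\|dE(A)\|$ be the dual norm. Kato's inequality gives $\|a\|_4\le C\|a\|_A$. Hence, on any set of bounded energy,
$$E(A+a)\le E(A)+dE(A)a+C_0\|a\|_A^2\qquad\text{for }\|a\|_A\le1.\tag{3.3}$$
In particular, $\|dE\|\to0$ along minimizing sequences.

**Proposition 3.2.** *Let $(A_n,g_n)\in\mathcal A_k(A_0)$ satisfy $E(A_n)\to c<T_k$ and $\|dE(A_n)\|\to0$. Then there is a solution $(A,g)\in\mathcal A_k(A_0)$ with $E(A)=c$ such that, for a subsequence and in suitable gauges, $g_n=g$ and $A_n\to A$ in $L^4$.*

*Proof.* We drop the index $n$ where possible.

*Step 1: the concentration scale.* Fix a small absolute constant $\delta$. Let $\lambda=\lambda_n$ be the largest number in $(0,1]$ such that $\|F_A\|_{L^2(B\cap B_\lambda(x))}\le\delta$ for all $x\in\bar B$. Put
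$$\|a\|_*^2=\|\nabla_Aa\|_2^2+\lambda^{-2}\|a\|_2^2 .$$
Covering $B$ by balls of radius $\lambda$ gives $\int|F_A||a|^2\le C\delta\|a\|_*^2$.

For forms of any degree with $\iota^*a=0$, the boundary term in the Weitzenböck formula has the favourable sign, since $B$ is convex. Therefore
$$(1-C\delta)\|a\|_*^2\le\|d_Aa\|_2^2+\|d_A^*a\|_2^2+\lambda^{-2}\|a\|_2^2 .\tag{3.4}$$

*Step 2: regularization.* Consider the quartic polynomial on $(H,\|\cdot\|_*)$
$$J(a)=E(A+a)+\|d_A^*a\|_2^2+\lambda^{-2}\|a\|_2^2 .$$
Its linear part tends to zero. Its quadratic part is at least $\frac12\|a\|_*^2$, and its higher coefficients are uniformly bounded. By the contraction principle it has a critical point $a$ with $\|a\|_*\to0$.

Put $A'=A+a$. Then $\|F_{A'}-F_A\|_2\to0$, and
$$\langle F_{A'},d_{A'}b\rangle+\langle d_A^*a,d_A^*b\rangle+\lambda^{-2}\langle a,b\rangle=0\qquad(b\in H).$$
This is the relative boundary problem for the Hodge Laplacian, with nonlinear terms of the types $a\nabla a$ and $a^3$. Regard these as linear terms, and split their coefficients into a small part and a bounded part. This gives $a\in W^{1,3}$, and then $a\in C^\infty(\bar B)$.

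The natural boundary condition says that $\xi=d_A^*a$ vanishes on $S^3$. Testing with $b=d_{A'}\xi$ gives
$$\|d_A\xi\|_2^2+\langle d_A\xi,[a,\xi]\rangle+\lambda^{-2}\|\xi\|_2^2=0.$$
Since $\|a\|_4\to0$, we get $\xi=0$. Thus $d_{A'}^*F_{A'}=-\lambda^{-2}a$, and
$$\|d_{A'}^*F_{A'}\|_2=o(\lambda^{-1}).\tag{3.5}$$
Apply (3.4), for the connection $A'$, to the form $F_{A'}-\mathcal E_{A'}F_{A_0}$. With (2.2), (3.5) and the Bianchi identity, this gives
$$\|\nabla_{A'}F_{A'}\|_2+\|F_{A'}\|_4\le C\lambda^{-1}.\tag{3.6}$$

*Step 3: the case $\inf\lambda_n>0$.* By Lemma 2.1, we may assume that $g_n$ is fixed and that $A_n'$ converges weakly in $W^{1,4}$. By (3.6), the curvatures converge strongly in $L^2$. By (3.5), the limit is a weak solution, and its energy is $c$.

Lemma 2.2(b) makes the limit smooth. Approximating that gauge transformation by smooth ones proves the assertion in this case.

*Step 4: the case $\lambda_n\to0$.* The Pohozaev identity for the radial vector field, together with (3.5), gives
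$$\int_{S^3}|F_{A'}|^2\le2\int_{S^3}|F_{A_0}|^2+C\|d_{A'}^*F_{A'}\|_2\|F_{A'}\|_2=o(\lambda^{-1}).\tag{3.7}$$
In the collar gauge, extend $A'$ outside $B$ by a fixed cut-off of $A_0$. This is a Lipschitz connection on $\mathbb R^4$. Choose $x_n\in\bar B$ with $\|F_A\|_{L^2(B\cap B_\lambda(x_n))}=\delta$, and dilate about $x_n$ by the factor $\lambda^{-1}$.

By (3.6) and (R1), a subsequence converges weakly in $W^{1,4}_{loc}$ to a connection $A_\infty$ of finite energy. The curvatures converge in $L^2_{loc}$: the gradient bound gives this away from the dilated boundary, and the $L^4$ bound controls a thin layer around it. Thus $A_\infty$ is not flat.

Integrate by parts against a test form. The interior term tends to zero by (3.5), and the boundary term by (3.7). The exterior curvature tends uniformly to zero. So $A_\infty$ is Yang–Mills on all of $\mathbb R^4$. Being analytic and non-flat, it cannot be flat on a half-space. Hence $\mathrm{dist}(x_n,S^3)/\lambda_n\to\infty$.

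Let $\kappa$ be the charge of $A_\infty$ on $S^4$. On the annulus $R\le|x|\le2R$ there is a gauge in which $\|A_\infty\|_4+\|F_{A_\infty}\|_2\to0$ as $R\to\infty$. Cut off the dilated $A'_n$ on this annulus, and replace it by the trivial connection inside. By (1.1), the result lies in $\mathcal A_{k-\kappa}(A_0)$ for large $R$ and $n$. Letting $n\to\infty$ and then $R\to\infty$ gives
$$c\ge m_{k-\kappa}+\int_{\mathbb R^4}|F_{A_\infty}|^2 .$$
The integral is at least $8\pi^2|\kappa|$. If $\kappa=0$, it is at least $16\pi^2$ by (R2). In both cases (3.2) gives $c\ge T_k$, a contradiction. ∎

### 3.3 Proof of Theorem 1

**Proposition 3.3.** *If $c=c_\ell(k)<T_k$, then $\mathcal A_k$ contains a solution of energy $c$. If also $c_{\ell+1}(k)=c$, it contains infinitely many.*

*Proof.* Suppose there are finitely many solutions of energy $c$. Let $N$ be the union of their disjoint even neighbourhoods from Lemma 2.4. Then $\gamma(N)\le1$, and $\gamma(N)=0$ if there are no solutions. By Proposition 3.2, there is $\delta>0$ such that $N$ contains every configuration with $|E-c|\le\delta$ and $\|dE\|\le\delta$.

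Choose $t\in(0,1)$ and $\eta\in(0,\delta)$ with $t\delta-C_0t^2>2\eta$. Consider the open set
$$O=\{E<c-\eta\}\cup\{E<c+\eta,\ \|dE\|>\delta\}.$$
At each point of $O$ there is a smooth $a\in H$ with
$$\|a\|_A<1,\qquad E(A)+dE(A)a+C_0\|a\|_A^2<c-\eta .$$
These conditions are open in $A$ and convex in $a$, so a partition of unity gives a continuous choice of $a$. By (3.3), the map $A\mapsto A+a$ sends $O$ into $\{E<c-\eta\}$. Hence $\gamma(O)\le\ell-1$.

Since $\{E<c+\eta\}\subset O\cup N$, we obtain $\gamma(\{E<c+\eta\})\le\ell-1+\gamma(N)$. This forces $N\ne\emptyset$ and $c_{\ell+1}(k)>c$. ∎

*Proof of Theorem 1.* Proposition 3.1 gives $c_\ell(k)<T_k$. For $\ell=1$ this already yields a minimizer. Let $\ell\ge2$. If $c_1=c_2$, there are infinitely many minimizers. Otherwise the levels $c_2,\dots,c_\ell$ supply at least $\ell-1$ non-minimizing solutions. ∎

We also need the following existence statement, which is essentially that of [IM]; compare [K].

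**Lemma 3.2.** *If $e_j^-=e_{j-1}^-$, then $e^-_j=0$, and $\mathcal A_i$ contains a self-dual solution for some $i<j$.*

*Proof.* By (1.1), $e_i^-\to\infty$ as $i\to-\infty$. Let $i<j$ be least with $e_i^-=e_j^-$. Then $e_i^-<e_{i-1}^-$, and $e_{i+1}^+=e_i^++8\pi^2$. By (2.1) and Proposition 3.3, $\mathcal A_i$ contains a minimizer.

If its $F^-$ were nonzero, then $\nu(F^-)\ge1$, because $\Phi$ is trace-free. Proposition 3.1 would then give $e_{i+1}^-<e_i^-$, which is false. ∎

## 4. Arbitrary coupling

Define the $W^{1,q}$-open set
$$\mathcal U_k=\{A_0:\ c_1(k)<c_2(k),\ \ c_4(k)<T_k\}.$$
By Proposition 3.3, its elements have the solutions asserted in Theorem 2. It remains to prove the two density statements.

### 4.1 Uniqueness and stability of minimizers

The first lemma adapts a familiar argument for area minimizers; compare [Mo].

**Lemma 4.1.** *The set $\mathcal U_k$ is $C^\infty$-dense in $\{c_4(k)<T_k\}$.*

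*Proof.* Let $A_0$ lie in the latter set, and let $(A,g)$ be a minimizer. Let $A^r$ be the pull-back of $A$ under $x\mapsto rx$, with $r<1$. Its boundary value $A_0^r=(g^{-1})^*\iota^*A^r$ tends smoothly to $A_0$ as $r\to1$.

Let $(A',g)$ be any minimizer in $\mathcal A_k(A_0^r)$, gauged so that all its components agree with those of $A^r$ on $S^3$. Replace $A$ on $B_r$ by the rescaled $A'$. The result is a Lipschitz minimizer for $A_0$, hence a weak solution. By Lemmas 2.2(b) and 2.3, it is equivalent to $A$ by a gauge transformation equal to $1$ outside $B_r$.

So the minimizer for $A_0^r$ is unique. For $r$ near $1$, Proposition 3.3 gives $c_1(k)<c_2(k)$. ∎

**Lemma 4.2.** *Suppose $m_j<T_j$ at $A_0$, and let $b_n\to0$ in $W^{1,q}$. Then $\mathcal A_j(A_0+b_n)$ contains a minimizer for large $n$. Let $A_n$ be any such minimizers, and $g$ any smooth map of the right degree. For a subsequence and in suitable gauges, $g_n=g$, and $A_n$ is bounded in $W^{1,q}$ and converges uniformly to a minimizer for $A_0$.*

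*Proof.* Existence follows from the continuity of $m_j$ and $T_j$. By (2.2), $A_n-\mathcal E_{A_n}b_n$ is a minimizing sequence for $A_0$. By Proposition 3.2, we may therefore assume that $A_n\to A$ in $L^4$, with $A$ smooth.

Put $q_*=4q/(4+q)\in(2,q)$. Every 2-form $F$ on $B$ satisfies
$$\|F\|_q\le C\big(\|dF\|_{q_*}+\|d^*F\|_{q_*}+\|\iota^*F\|_{L^q(S^3)}\big).$$
To see this, pair $F$ with $\Delta\eta$, where $\eta$ satisfies relative boundary conditions, and integrate by parts once. Then use the $W^{2,q'}$ estimate for $\eta$.

For $F=F_{A_n}$ we have $|dF|+|d^*F|\le C|A_n||F|$. Hence
$$\|F\|_q\le C\|A_n-A\|_4\|F\|_q+C\|F\|_{q_*}+C .$$
Interpolation with the energy bound shows that $\|F\|_q$ is bounded. Now apply Lemma 2.1. The weak limit is a minimizer by lower semicontinuity, and Lemma 2.2(b) makes it smooth. ∎

### 4.2 Oscillating boundary values

Put $z_1=x^0+\sqrt{-1}\,x^1$ and $z_2=x^2-\sqrt{-1}\,x^3$. Then
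$$\Omega=dz_1\wedge dz_2=\tfrac12(\Sigma_2-\sqrt{-1}\,\Sigma_3).$$
For holomorphic $h=(h_1,h_2)$, the form $\psi[h]=\mathrm{Re}(h_1\Omega)e_1+\mathrm{Re}(h_2\Omega)e_2$ is closed and anti-self-dual. It satisfies
$$\Phi_x^{\psi[h]}(w)=\mathrm{Re}\big(h(x)\cdot\mathbf n(w)\big),\tag{4.1}$$
where $\mathbf n:SU(2)\to\mathbb C^2$ is even. The map $\mathbf n$ has no zeros. Indeed, at a zero the independent vectors $we_2\bar w$ and $we_3\bar w$ would both be orthogonal to $e_1$ and $e_2$.

Set $y=z_1^n$ and $v=\sqrt n\,z_2$, and define
$$\psi_n=(\log n)\,\psi\big[\,y(y-\tfrac12),\ yv\,\big].$$
The map $(y,v)\mapsto(y(y-\frac12),yv)$ is invertible near $(\frac12,0)$. So, for a small fixed $t>0$, it takes the value $t\,\overline{\mathbf n(w)}$ at a point depending continuously on $\pm w$, with $|y-\frac12|\le\frac14$ and $|v|\le\frac14$.

Each of the $n$ branches of $y^{1/n}$ now gives an even map $p_n:SU(2)\to B$ with
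$$\Phi^{\psi_n}_{p_n(w)}(w)\ge c\log n .\tag{4.2}$$
The images of these $n$ maps lie within $Cn^{-1/2}$ of $n$ equally spaced points on the circle $|z_1|=1$.

A closed 2-form with homogeneous coefficients of degree $d$ has a primitive given by contracting it with $x/(d+2)$. Let $b_n\in\mathcal X$ be the restriction of the resulting primitive of $\psi_n$. Then $|\psi_n|\le C(\log n)|z_1|^{n/4}$ on $\bar B$, and the same bound holds for $|b_n|+|\nabla b_n|$ on $S^3$. In particular, $\psi_n\to0$ in $L^2$ and $b_n\to0$ in $W^{1,q}$.

**Lemma 4.3.** *If $m_j<T_j$ at $A_0$, then for large $n$ every minimizer in $\mathcal A_j(A_0+b_n)$ has $\nu(F^-)=4$.*

*Proof.* It suffices to treat a subsequence of any sequence of minimizers $A_n$. Apply Lemma 4.2 with a map $g$ equal to $1$ on $\{|z_1|\ge\frac12\}$. Put $G_n=F_{A_n}-\psi_n$. Then $dG_n$ and $d^*G_n$ are bounded in $L^q$.

The trace $\iota^*G_n=g^{-1}F_{A_0+b_n}g-db_n$ is bounded in $W^{1,q}(S^3)$. Indeed, $F_{A_0+b_n}-db_n$ is bounded there, and $db_n$ and its derivatives are exponentially small where $g\ne1$.

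Elliptic estimates now bound $G_n$ in $W^{1,q}\subset C^0$. The claim follows from (4.2). ∎

*Proof of Theorem 2(1).* All topological terms here refer to $W^{1,q}$.

First we show that each open set $\{e_j^->0\}$ is dense. Otherwise $e_j^-=0$ on a nonempty open set, which we may take to be bounded. Let $i$ be the least integer such that $e_i^-$ vanishes on a nonempty open subset $O$ of it. At some point of $O$ we have $e_{i-1}^->0$, and hence $m_i<T_i$ by (2.1). Lemma 4.3 then produces a point of $O$ with $e_i^->0$, a contradiction.

By this fact, its mirror image, Lemma 3.2 and (2.1), the open set $\{m_{k-1}<T_{k-1}\}$ is dense. Lemma 4.3 and Proposition 3.1 then show that the open set $\{c_4(k)<m_{k-1}+8\pi^2\}$ is dense. By symmetry, so is $\{c_4(k)<m_{k+1}+8\pi^2\}$. Apply Lemma 4.1 to their intersection. ∎

### 4.3 Perturbations of instantons

**Lemma 4.4.** *Suppose a self-dual connection $I$ on $S^4$ restricts to $(I,g)\in\mathcal A_j(A_0)$. Then every $C^\infty$-neighbourhood of $A_0$ contains a boundary value with $e_j^->0$ and $c_4(j+1)<T_{j+1}$.*

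*Proof.* *Step 1: rigidity.* Any self-dual solution with boundary value $A_0$ can be glued to the exterior part of $I$. By Lemma 2.3, it is therefore equivalent to $(I,g)$. So $I$ is the only minimizer in $\mathcal A_j$. Lemma 3.2 gives $e_{j-1}^->0$, and hence $m_j<T_j$.

Next we claim that
$$\|a\|_{W^{1,2}}\le C(\|d_I^-a\|_2+\|d_I^*a\|_2)\qquad(a\in H).\tag{4.3}$$
Integration by parts gives $\|d_Ia\|_2^2=2\|d_I^-a\|_2^2+O(\|a\|_2^2)$. By the Weitzenböck formula and Rellich's theorem, it suffices to show that $d_I^-a=0$ and $d_I^*a=0$ imply $a=0$.

Extend such an $a$ by zero to $S^4$. It still satisfies $d_I^-a=0$ weakly. Write $a=h+d_I\xi$ with $h$ coclosed on $S^4$. Then $d_I^-h=0$, so $h$ is analytic. Outside $B$ we have $d_I\xi=-h$. By Lemma 2.3, this exterior solution continues to a solution $\xi'$ across $B$. Thus $a=d_I(\xi-\xi')$ with $\xi-\xi'\in W_0^{1,2}(B)$, and $d_I^*a=0$ gives $a=0$.

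*Step 2: the direction of perturbation.* The curvature of $I$ has type $(1,1)$ in the coordinates $z_1,z_2$. So the complexified adjoint bundle is holomorphic over $\mathbb C^2$. By Cartan's Theorem A, it has a holomorphic section $\zeta=z_1e_1+z_2e_2+O(|z|^2)$.

The form $\phi=\mathrm{Re}(\zeta\Omega)$ is anti-self-dual, and $d_I\phi=0$. Using (4.1) with $p(w)$ a small positive multiple of $\overline{\mathbf n(w)}$, we see that $\nu(\phi)=4$.

The operator $d_I^-$ is surjective on $S^4$, by the Weitzenböck formula. Choose a smooth $\alpha$ with $d_I^-\alpha=\phi$ on $\bar B$, and put $b=g\,\iota^*\alpha\,g^{-1}$.

*Step 3: the perturbed minimizers.* Let $A_t$ minimize in $\mathcal A_j(A_0+tb)$, where $t\downarrow0$ along a sequence. Comparison with $I+t\alpha$ gives
$$\|F_{A_t}^-\|_2^2\le t^2\|\phi\|_2^2+O(t^3).\tag{4.4}$$
By Lemmas 4.2 and 2.2(a), we may write $A_t=I+a_t$, with $a_t\to0$ in $L^q$, $d_I^*a_t=0$ and $a_t-t\alpha\in H$. Then (4.3) and (4.4) give $\|a_t\|_{W^{1,2}}\le C(t+\|a_t\|_4^2)$. Hence $\|a_t\|_{W^{1,2}}=O(t)$, and
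$$F_{A_t}^-=t\phi+d_I^-(a_t-t\alpha)+O_{L^2}(t^2).$$
The middle term is orthogonal to $\phi$, because $d_I^*\phi=0$. So (4.4) forces $F_{A_t}^-/t\to\phi$ in $L^2$.

The equation $d_{A_t}F_{A_t}^-=0$ makes this convergence locally uniform. Thus $\nu(F_{A_t}^-)=4$ for small $t$, and in particular $e_j^->0$. Also $m_j<m_{j+2}$ near $A_0$. Proposition 3.1 completes the proof. ∎

*Proof of Theorem 2(2).* Let $O$ be a nonempty $C^\infty$-open set, and choose a real analytic element of it. In radial gauge the self-duality equation has Cauchy–Kovalevskaya form. So this boundary value extends to a self-dual connection near $S^3$. By (R5), $O$ contains the boundary value of an instanton on $S^4$, whose restriction lies in some class $j$.

Lemmas 4.4 and 4.1 give a nonempty open set $O_1\subset O\cap\mathcal U_{j+1}$ on which $e_j^->0$. Repeating the argument inside $O_1$ produces a class larger than $j$, since $e_i^-$ is non-increasing in $i$.

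Hence the open set $\bigcup_{k\ge N}\mathcal U_k$ is $C^\infty$-dense for every $N$. Take the intersection of these sets and their mirror images. ∎

## 5. The small coupling limit

Write $\omega=d\alpha$ with $\iota^*\alpha=A_0$. Comparison with $\epsilon\alpha$, together with (1.1) and (3.2), gives for the boundary value $\epsilon A_0$
$$m_j=8\pi^2|j|+O(\epsilon^2),\qquad e_j^-\le\epsilon^2\|\omega^-\|_2^2+O(\epsilon^3)\quad(j\ge0).\tag{5.1}$$
So, for small $\epsilon$, $\mathcal A_0$ contains a minimizer, and $m_{k-1}<m_{k+1}$ for $k\ge1$. By Lemma 3.2, for $j\ge1$ the component $\mathcal A_j$ contains a minimizer unless some $\mathcal A_i$ with $0\le i<j$ contains a self-dual solution.

### 5.1 Asymptotic profile of minimizers

Let $\mathsf r(x)=x/|x|^2$.

**Proposition 5.1.** *Let $j\ge0$, and let $A$ minimize in $\mathcal A_j(\epsilon A_0)$, with $\epsilon\to0$ along a sequence. There is a constant $N=N(j)$ with the following property. After passing to a subsequence, there are*

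- *a set $S\subset B$ of at most $N$ points, empty if $j=0$;*
- *a closed self-dual form $\beta$ on $S^4\setminus S$, with poles of order at most $N$;*
- *gauges over $B\setminus S$,*

*such that, in $C^\infty_{loc}(B\setminus S)$,*
$$A\to0,\qquad\epsilon^{-1}F_A\to\Theta=\omega+\beta-\mathsf r^*\beta .$$
*If $\beta\ne0$, then a positive amount of the energy of $A$ concentrates at some point of $S$.*

*Proof.* *Step 1: a nearby instanton.* Fix a smooth extension $\alpha'$ of $A_0$ to the exterior of $B$, with no radial component and vanishing for $|x|\ge2$. In the collar gauge, join $A$ to $\epsilon\alpha'$. This gives a Lipschitz connection $\tilde A$ of charge $j$ on $S^4$, with $\|F_{\tilde A}^-\|_2\le C\epsilon$.

Smooth it with negligible error, and apply (R3). Along the flow, $Y=\|F^-\|_2^2$ satisfies $\dot Y=-\|d^*F\|_2^2$. The Weitzenböck formula on $S^4$ gives $\|d^*F\|_2^2\ge cY$ when $Y$ is small. So the flow line has $L^2$ length at most $C\sqrt{Y(0)}$; compare [W]. We obtain a self-dual connection $I$ on $S^4$ with
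$$a=\tilde A-I,\qquad\|a\|_2\le C\epsilon .$$

Let $S'$ consist of the concentration points of $I$ in $S^4$ and those of $A$ in $B$. Its size is bounded in terms of $j$, and it is empty if $j=0$. Put $S=S'\cap B$. By (R1), $F_I$ is locally bounded off $S'$, and $F_A$ is locally bounded on $B\setminus S$.

*Step 2: the curvatures are $O(\epsilon)$.* Suppose $D$ is Yang–Mills on the support of a cut-off function $\eta$. Pairing $F_{D\pm a}=F_D\pm d_Da+a\wedge a$ with $\eta^2F_D$ gives
$$\|\eta F_D\|_2^2\le C\|\eta F_{D\pm a}\|_2^2+C\|a\|_2^2\big(\|d\eta\|_\infty^2+\|\eta^2F_D\|_\infty\big).\tag{5.2}$$
Take $D=I$. It follows that $\|F_I\|_{L^2(U)}\le C\epsilon$ on a fixed ball $U\subset\{|x|>2\}\setminus S'$.

By (R4), $\epsilon^{-2}|F_I|^2=P/Q$ for polynomials of bounded degree. Normalize the coefficients of $Q$ to have norm one. The bound on $U$ then bounds the coefficients of $P$. By the Remez inequality, $|Q|^{-s}$ is bounded in $L^1_{loc}$ for some $s=s(j)>0$. Using two stereographic charts, we get
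$$\int_{S^4}(\epsilon^{-1}|F_I|)^s\le C .$$

Off $S'$ we have $\Delta|F_I|\ge-C|F_I|$ locally. The mean value inequality with exponent $s$ gives $F_I=O(\epsilon)$ locally uniformly there. Now (5.2) with $D=A$ gives $F_A=O(\epsilon)$ locally uniformly on $B\setminus S$.

Both punctured domains are simply connected. So each of $I$ and $A$ has a gauge in which it tends smoothly to $0$, and in which its curvature divided by $\epsilon$ converges smoothly. Let $\beta_0=\lim\epsilon^{-1}F_I$. This form is closed and self-dual, and $|\beta_0|^s$ is integrable. Hence $|\beta_0|\le C\,\mathrm{dist}(\cdot,S')^{-4/s}$.

*Step 3: identification of the limit.* Work in the gauge of $I$, and let $\epsilon^{-1}a\rightharpoonup\mathsf a$ in $L^2$. In the sense of distributions on $S^4\setminus S'$,
$$\epsilon^{-1}F_{\tilde A}\to\Theta=\beta_0+d\mathsf a,\qquad\Theta^-\in L^2(S^4).$$
Any two gauges in which $\tilde A\to0$ in $L^2_{loc}$ differ by transformations that subconverge to a constant. After constant rotations, therefore, $\Theta=d\alpha'$ outside $B$, and inside $B$ the form $\Theta$ is the smooth limit found in Step 2.

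Choose $\mathsf a_0\in W^{1,2}(S^4)$ with $d^-\mathsf a_0=\Theta^-$, and put
$$\beta=\Theta-d\mathsf a_0=\beta_0+d(\mathsf a-\mathsf a_0).$$
This form is closed and self-dual off $S'$. The last summand is harmonic and is the derivative of an $L^2$ form, so the poles of $\beta$ have bounded order. Outside $B$, the form $\beta$ is square integrable. A genuine pole of a harmonic function on $\mathbb R^4$ is not square integrable on any open cone with vertex at the pole. Hence all the poles lie in $S$.

Let $\sigma$ equal $d\mathsf a_0-\omega$ in $B$ and $d\mathsf a_0-d\alpha'$ outside. This is a closed $L^2$ form on $S^4$. It equals $-\beta$ outside $B$. It is coclosed on $B\setminus S$, and hence on $B$, since the singularities are removable.

The form equal to $-\beta$ outside and to $-\mathsf r^*\beta$ inside has the same properties. The difference of the two is closed and coclosed on $B$, with zero tangential boundary values, so it vanishes. This proves the formula for $\Theta$.

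Finally, suppose $A$ has no concentration point in $B$. The maximum principle on small balls extends the bound $F_A=O(\epsilon)$ across $S$. Then $\beta$ has no poles, so $\beta=0$. ∎

The form $\Theta^-=\omega^--\mathsf r^*\beta$ is smooth on $B$, and $\mathsf r^*\beta$ is rational. By Fatou's lemma and (5.1),
$$\|\Theta^-\|_2^2\le\liminf\epsilon^{-2}e_j^-\le\|\omega^-\|_2^2 .\tag{5.3}$$
Hence $\|\beta\|_{L^2(\mathbb R^4\setminus B)}\le2\|\omega\|_2$.

We can write $\beta=P/\prod_{p\in S}|x-p|^{2N}$, where $P$ has bounded degree. The last inequality bounds the coefficients of $P$. Consequently
$$|\Theta-\omega|\le C(j,\delta)\,\|\omega\|_2\qquad\text{where }\ \tfrac12\le|x|<1,\ \ \mathrm{dist}(x,S)\ge\delta .\tag{5.4}$$
By reflection, (5.4) also holds for $j<0$.

### 5.2 A maximum principle

Let $\sigma_1\ge\sigma_2\ge\sigma_3\ge\sigma_4$ denote the eigenvalues of $\Phi_p^\phi$.

**Lemma 5.1.** *Let $A$ be Yang–Mills on $B$, with $\phi=F_A^-\not\equiv0$ and $\sigma_2\le0$ everywhere. Then $\rho=\sqrt{-\sigma_2}$ is superharmonic and strictly positive.*

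*Proof.* Write $\phi=\sum\phi_{ab}\,e_a\Sigma_b$, and regard it as a $3\times3$ matrix. Dropping a positive constant, we have $\Phi(w)=\mathrm{tr}(\mathrm{Ad}_w^t\,\phi)$.

Fix $x_0$ with $\phi(x_0)\ne0$, and use a radial gauge centred there. Since $\sigma_1>0\ge\sigma_2$, the top unit eigenvector $w_1$ is smooth near $x_0$. After constant rotations of the gauge and the coordinates, we may assume that $\phi(x_0)$ is diagonal, that $1$ is an eigenvector for $\sigma_2$, and that $w_1(x_0)=e_1$.

Let $\Phi_{ab}$, $0\le a,b\le3$, be the matrix of $\Phi$ in the basis $1,e_1,e_2,e_3$. Then $\Phi_{00}=\mathrm{tr}\,\phi$ and $\Phi_{01}=\phi_{32}-\phi_{23}$, and cyclically.

At $x_0$, the equation $d_A\phi=0$ reads $\sum_bI_b\,d\phi_{ab}=0$. Here $I_1,I_2,I_3$ are the anticommuting orthogonal complex structures associated with the $\Sigma_b$. Multiplying by $I_a$ and summing over $a$ gives
$$d\Phi_{00}=\sum_{a=1}^3J_a\,d\Phi_{0a},\qquad J_a=\pm I_a .\tag{5.5}$$

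At $x_0$ the Weitzenböck formula reads $\Delta\phi=-16\,\mathrm{cof}\,\phi$, where $\Delta=\sum\partial_\mu^2$. The quadratic term consists of the brackets of the columns of $\phi$. Its constant is fixed by the anti-instanton, for which $\phi=(1+|x|^2)^{-2}\,\mathrm{Id}$.

We have $\sum\phi_{ab}^2=\frac14\sum\sigma_i^2$. This is at least $3\sigma_2^2$, since $\sigma_4\le\sigma_3\le\sigma_2\le0$ and $\sum\sigma_i=0$. Therefore
$$\Delta\Phi_{00}=8\Big(\sum\phi_{ab}^2-\sigma_2^2\Big)>0\qquad\text{at }x_0.\tag{5.6}$$

Choose a smooth unit field $w\perp w_1$ with $w(x_0)=1$, and write $dw=\sum\gamma_ae_a$ at $x_0$. Orthogonality determines $\gamma_1$, while $\gamma_2$ and $\gamma_3$ are free. Choose them so that $J_a\gamma_a=\theta$ is independent of $a$.

The function $u=\Phi(w)$ satisfies $u\le\sigma_2$, with equality at $x_0$. At $x_0$ we have $du=d\Phi_{00}$. By (5.5) and $\mathrm{tr}\,\Phi=0$,
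$$\begin{aligned}\Delta u&=\Delta\Phi_{00}+4\sum_a\gamma_a\cdot d\Phi_{0a}+2\sum_a(\Phi_{aa}-u)|\gamma_a|^2\\&=\Delta\Phi_{00}+4\,\theta\cdot du-8u|\theta|^2 .\end{aligned}$$

If $\sigma_2(x_0)=0$, then $u$ has a maximum at $x_0$. But then $du=0$ and $\Delta u>0$ by (5.6), which is impossible. So $u(x_0)<0$.

Completing the square gives $\Delta u>-|du|^2/(2|u|)$, that is, $\Delta\sqrt{-u}<0$ at $x_0$. Since $\sqrt{-u}$ touches $\rho$ from above at $x_0$, the function $\rho$ is superharmonic on $\{\phi\ne0\}$.

The zero set of $\phi$ is analytic. It contains no hypersurface, because $d_A\phi=0$ determines normal derivatives from tangential ones, so $\phi$ would vanish to infinite order along it. The zero set therefore has dimension at most two, and is polar. Thus the continuous function $\rho$ is superharmonic on $B$. The strong minimum principle gives $\rho>0$. ∎

### 5.3 Proof of Theorem 3

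For each assertion about small $\epsilon$, it suffices to verify the conclusion along a subsequence of an arbitrary sequence $\epsilon\to0$.

*Proof of (1).* For $j=0$, Proposition 5.1 gives $\epsilon^{-1}F_A\to\omega$ locally uniformly on $B$. Hence $\nu(F_A^-)\ge\ell$, and Theorem 1 applies. ∎

*Proof of (2).* Assume (H). Then $\Theta^-\not\equiv0$ in Proposition 5.1. So for small $\epsilon$ there is no self-dual solution in the classes $0,\dots,k-1$. Hence there is a minimizer $A\in\mathcal A_j$, where $j=k-1\ge1$, and $F_A^-\not\equiv0$.

We first show that $\beta\ne0$. Apply Lemma 3.1 to $\epsilon\alpha$, at a pair $(p,w)$ with $\Phi_p^{\omega^-}(w)>0$. Choose $\delta$ small, and then $\lambda^2=t\epsilon$ with $t$ small. This gives
$$e_j^-\le e_1^-\le(\|\omega^-\|_2^2-c)\,\epsilon^2$$
for some $c>0$. By (5.3), $\beta\ne0$. So the energy of $A$ concentrates at some point $p\in S$.

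Suppose now that $\nu(F_A^-)\le1$ along a subsequence. Then $\sigma_2\le0$ everywhere, and Lemma 5.1 applies. In particular, $F_A^-$ has a simple top eigenvalue throughout $B$. So there is a continuous top eigenvector $w_1:B\to SU(2)$.

Passing to the limit, $\rho=\sqrt{-\sigma_2(\Theta^-)}$ is superharmonic on $B\setminus S$. It is continuous on $B$, so it is superharmonic on $B$. By (H) it is not identically zero, and therefore it is positive. So $\Theta^-$ also has a continuous top eigenvector on $B$.

Take a small sphere around $p$ that avoids $S$. In the gauge of Proposition 5.1, $w_1$ is uniformly close on this sphere to the top eigenvector of $\Theta^-$, up to sign. It therefore has degree zero. In the original gauge it also has degree zero, because it extends over the enclosed ball. Hence the transition map between the two gauges has degree zero.

Since $A\to0$ near the sphere in the first gauge, the Chern–Weil formula gives
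$$\int(|F_A^+|^2-|F_A^-|^2)\to0$$
on the enclosed ball. But $\|F_A^-\|_2\to0$, while energy concentrates at $p$. This is a contradiction. Thus $\nu(F_A^-)\ge2$, and Theorem 1 applies.

It remains to show that (H) is generic. Fix a bound on the degrees of $P$ and $Q$ in $\varrho=P/Q$, and let $D$ be the number of their coefficients. Choose distinct points $x_1,\dots,x_M\in B$ with $M>D$.

The continuous linear map $A_0\mapsto(\omega^-(x_i))_i\in\mathbb R^{9M}$ is onto. This follows by interpolation with the forms $\mathrm{Re}(h\Omega)e_a$, where $h$ is a holomorphic polynomial, and with their images under cyclic permutations of $x^1,x^2,x^3$.

If (H) fails within this degree bound, the image of $A_0$ lies in a fixed semi-algebraic set of dimension at most $D+8M<9M$. The preimage of the closure of that set is closed and nowhere dense. Take the union over all degree bounds. ∎

*Proof of (3).* Let $\mathcal V_K$ be the $W^{1,q}$-interior of the set of boundary values for which the conclusion holds. Given $A_0$, consider $A_0+b_n+b_n'$, where $b_n'$ is the mirror image of $b_n$. We show that it lies in $\mathcal V_K$ for large $n$, which proves density.

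Its linear solution is $\omega_n=\omega+\psi_n+\psi_n'$, where $\psi_n'$ is self-dual. The norms $\|\omega_n\|_2$ are bounded. Consider any limit $(\Theta,S)$ given by Proposition 5.1 or its mirror image, with $|j|\le K+1$.

The size of $S$ is bounded in terms of $K$. So, for large $n$, the image of one of the $n$ maps $p_n$ stays at distance at least $\delta(K)>0$ from $S$. For this map, (4.2) and (5.4) give
$$\Phi^{\Theta^-}_{p_n(w)}(w)\ge c\log n-C>0 ,$$
with $C$ independent of $n$. The mirror inequality holds for $\Theta^+$.

Fix such an $n$. Both inequalities persist on a $W^{1,q}$-neighbourhood of $A_0+b_n+b_n'$, since the linear solution varies continuously in $L^2$ and locally uniformly.

For boundary values in this neighbourhood and small $\epsilon$, the classes $|j|\le K+1$ therefore contain no self-dual or anti-self-dual solutions. So each of them contains a minimizer, and $\nu(F^-)=4$ for every such minimizer, as does the mirror quantity for $F^+$. Apply Theorem 1 or its mirror image. ∎

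**Remark 5.1.** Let $h_p$, $M(A_0,p)$ and $\mu_1\ge\mu_2\ge\mu_3$ be as in [IM1]. The form $h_p$ has the same boundary values as $\vartheta/r^4$. Stokes' theorem and the computation in Lemma 3.1 give
$$2\,\mathrm{tr}\big(\mathrm{Ad}_w\,M(A_0,p)\big)=\int_B\langle\omega^-,\,w\,dh_p\,\bar w\rangle=\frac{\pi^2}2\,\Phi_p^{\omega^-}(w).$$
Put $s_1=\sqrt{\mu_1}$, $s_2=\sqrt{\mu_2}$ and $s_3=\mathrm{sgn}(\det M)\sqrt{\mu_3}$. Up to a positive factor,
$$\sigma_2=s_1-s_2-s_3,\qquad\sigma_3=-s_1+s_2-s_3 .$$
Each hypothesis of [IM1, Theorem 3] gives $\sigma_2>0$, and its additional hypothesis gives $\sigma_3>0$. That theorem therefore follows from Theorem 3(1) with $\ell=2$ and $\ell=3$.

**Remark 5.2.** The Corollary has explicit examples. Let $\omega$ be the sum of $\mathrm{Re}(e^{z_1}\Omega)e_1+\psi_n$ and its mirror image, with $n$ large. By the proof of (3), the corresponding boundary value lies in $\mathcal V_1$.

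It also satisfies (H) and its mirror image. Indeed, for any rational $\varrho$, the analytic continuation of $\det\Phi^{\omega^--\varrho}$ grows like $e^{4x^0}$ along generic rays on which $x^0\to+\infty$.
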